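\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Stable classification of handlebody decompositions of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple proper handlebody decompositions of a closed oriented $3$-manifold up to stabilization. A complete invariant consists of the nerve, the numbers of vertices of each type and sign, and the homotopy class of a map to the nerve. As an application, we show that any two decompositions into $n\ge3$ handlebodies become equivalent after type-$1$ stabilizations, $0$-$2$ moves and $2$-$3$ moves, and we find the least number of $2$-$3$ moves required.
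\end{abstract}

\maketitle

\section{Introduction}

The Reidemeister--Singer theorem \cite{Reidemeister,Singer} says that a closed orientable $3$-manifold $M$ has only one \emph{Heegaard splitting} up to stabilization.

This theorem has been extended to decompositions with more pieces. Koenig \cite{Koenig} proved it for nontrivial \emph{trisections}, which consist of three handlebodies with connected pairwise intersections. Sakata, Mishina, Ogawa, Ishihara, Koda, Ozawa and Shimokawa \cite{Source} introduced \emph{handlebody decompositions} with any number $n$ of pieces, and stabilizations of types $0$, $1$ and $2$. Their main theorem \cite[Theorem~3.5]{Source} states that two simple proper decompositions into $n$ handlebodies become equivalent after type-$0$ and type-$1$ stabilizations and $0$-$2$, $2$-$0$ and $2$-$3$ moves. Ogawa \cite{Ogawa} proved a version for four handlebodies meeting along a multibranched surface, using IX and XI moves. For $n\ge4$, both results rely on moves that are not stabilizations, and neither tells when a common stabilization exists.

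In this paper, we settle that question. A decomposition has a \emph{nerve} $K$, which records which handlebodies meet, and a \emph{nerve map} $M\to K$. A point where four handlebodies meet is a \emph{vertex}, and it has a type and a sign. We prove that two decompositions become equivalent after type-$0$ and type-$1$ stabilizations if and only if they have the same nerve, the same number of vertices of each type and sign, and homotopic nerve maps (Theorem~\ref{thm:main}). We determine all values of these invariants (Theorem~\ref{thm:real}), and we obtain the classification with type-$2$ stabilizations allowed as well (Corollary~\ref{cor:type2}). In particular, for every $M$ and every $n\ge4$ there are infinitely many stable classes without vertices. For $n=4$, and with all three types allowed, they correspond to the homotopy classes of maps $M\to S^2$.

The classification also sharpens the theorem of \cite{Source}. For $n\ge3$, type-$0$ stabilizations and $2$-$0$ moves are both unnecessary, and the least number of $2$-$3$ moves is an explicit norm (Theorem~\ref{thm:moves}). For $n\ge5$, none of the three remaining operations can be omitted. The improvement carries over to the polycontinuous patterns that motivated \cite{Source}. We give no bound on the number of stabilizations, and for $n\ge4$ we do not classify decompositions under type-$1$ stabilizations alone, a strictly finer relation (Example~\ref{ex:type0}).

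Section~2 defines the operations and the invariants. Section~3 proves the classification theorem, using the relative Reidemeister--Singer theorem \cite{JTZ} and standard surgery on framed submanifolds. Section~4 realizes the invariants and gives examples. Section~5 deals with the moves and with patterns.

\section{Handlebody decompositions and their nerves}

Throughout, $M$ is a closed, connected, oriented $3$-manifold and $n\ge2$. As usual in dimension three, we pass freely between the piecewise linear and smooth categories.

\subsection{Decompositions}

Let $\Delta$ be the simplex spanned by the \emph{colors} $1,\dots,n$. We identify a face with its set of colors and orient it by their order. The $k$-skeleton of a complex $L$ is $L^{(k)}$, and the barycentric coordinates of a map $f$ to $\Delta$ are $f_1,\dots,f_n$. A face $\sigma$ has a barycenter $b_\sigma$ and is covered by the \emph{dual cells} $\sigma_i=\{x\in\sigma\mid x_i=\max_j x_j\}$, $i\in\sigma$.

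\begin{dfn}
A \emph{decomposition} $\cR=(R_1,\dots,R_n)$ is a cover of $M$ by compact $3$-dimensional submanifolds, called \emph{regions}, that is locally modeled on the covers of $\inte\sigma\times\R^{3-k}$ by the sets $\sigma_i\times\R^{3-k}$, where $\sigma$ is a face of dimension $k\le3$. Regions may be empty or disconnected. If every region is a handlebody, we speak of a \emph{handlebody decomposition} and write $\cH=(H_1,\dots,H_n)$.
\end{dfn}

Our handlebody decompositions are exactly the simple proper ones of \cite{Source}. Two decompositions are \emph{equivalent} if an ambient isotopy carries each region to the region of the same color. We identify equivalent decompositions.

Put $F_{ij}=R_i\cap R_j$. The union of these surfaces is the \emph{partition}. For a set $J$ of colors, the \emph{$J$-stratum} consists of the points that lie in $R_j$ exactly for $j\in J$. Its components are called \emph{sectors}, \emph{edges} or \emph{vertices of type $J$} when $|J|=2$, $3$ or $4$, respectively. A vertex of type $\sigma$ is \emph{positive} if its local model $\inte\sigma$ induces the orientation of $M$, and \emph{negative} otherwise. The \emph{vertex numbers} $v^+_\sigma$ and $v^-_\sigma$ count these vertices.

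\subsection{Stabilizations and moves}

To \emph{paint} a compact $3$-dimensional submanifold $W$ with color $i$ is to replace $R_i$ by $R_i\cup W$, and every other $R_j$ by $\cl(R_j\setminus W)$. If $\partial W$ is transverse to the strata, the result is a decomposition. Painting a regular neighborhood of $R_i$ with color $i$ gives an equivalent decomposition, because the strata are products in a collar of $\partial R_i$. To paint \emph{along} a cell is to paint a thin regular neighborhood of it.

\begin{dfn}
Let $i\notin J$, and let $c$ be a properly embedded $d$-cell with interior in the $J$-stratum and boundary in the $(J\cup\{i\})$-stratum. Painting along $c$ with color $i$ is called a \emph{handle addition}. Four cases have names:
\[
\begin{array}{c|cc}
 & |J|=1 & |J|=2\\ \hline
d=0 & \text{bubble} & \text{lens}\\
d=1 & 0\text{-tube} & 1\text{-tube}
\end{array}
\]
Bubbles and lenses are \emph{births}. A decomposition obtained from $\cR$ by finitely many tubes is a \emph{tubing} of $\cR$.
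\end{dfn}

Tubes preserve connectedness of the regions and of their boundaries. If the regions are connected, then $0$-tubes can make every nonempty $F_{ij}$ connected: join its components by arcs in $R_j$.

In this language, the operations of \cite[Section~3]{Source} on handlebody decompositions are as follows. Here $i,j,k,l,m$ are distinct.

\begin{dfn}\label{dfn:ops}
\begin{enumerate}
\item A \emph{type-$0$ stabilization} is a $0$-tube of color $i$ along an arc in $H_j$ that is parallel to an arc of $\partial H_j$. It is \emph{local} if the latter arc can be taken in $F_{ij}$.
\item A \emph{type-$1$ stabilization} is a $1$-tube.
\item A \emph{type-$2$ stabilization} paints with color $i$ along a boundary-parallel arc in $H_j$ from $F_{ij}$ to $F_{jk}$. This amounts to a lens followed by a $0$-tube.
\item A \emph{$0$-$2$ move} paints with color $i$ along an arc in a sector of type $jk$, running from an edge of type $ijk$ to an edge of type $jkl$. It creates two vertices of type $ijkl$ with opposite signs. Its inverse is a \emph{$2$-$0$ move}.
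\item A \emph{$2$-$3$ move} paints with color $i$ along the closure of an edge joining vertices of types $ijkl$ and $jklm$. It replaces them by three vertices of types $ijkm$, $ijlm$ and $iklm$.
\end{enumerate}
\end{dfn}

\subsection{The nerve map}

\begin{dfn}
The \emph{nerve} $K(\cR)\subset\Delta^{(3)}$ consists of the faces $J$ with $\bigcap_{j\in J}R_j\ne\emptyset$. Let $L\subset\Delta$ be a subcomplex. We say that $\cR$ is \emph{subordinate} to $f\colon M\to L$ if $f_i>0$ on $R_i$ for all $i$. This forces $K(\cR)\subset L$. When $L=K(\cR)$, we call $f$ a \emph{nerve map}.
\end{dfn}

\begin{lem}\label{lem:nerve}
\begin{enumerate}
\item Nerve maps exist. Any two maps $M\to L$ to which $\cR$ is subordinate are homotopic through such maps.
\item If $K(\cR)\subset L$, then a handle addition with $J\cup\{i\}\in L$ preserves the resulting class in $[M,L]$.
\item The nerve of a handlebody decomposition is connected, each color has a connected link in it, and the nerve map is surjective on $\pi_1$.
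\end{enumerate}
\end{lem}

\begin{proof}
(1) A partition of unity supported in small neighborhoods of the regions gives a nerve map. Given two maps $f$ and $g$, put $h_i=f_ig_i/\sum_jf_jg_j$. The point $h(x)$ lies in every face containing $f(x)$ or $g(x)$, so $f$ and $g$ are both linearly homotopic to $h$ in $L$.

(2) The nerve of the cover by $R_i\cup c$ and the other regions lies in $L$. A partition of unity for this cover gives a map to which both decompositions are subordinate, provided the handle is thin.

(3) The nerve is connected because $M$ is. The link of $i$ is the nerve of the cover of the connected surface $\partial H_i$ by the $F_{ij}$. Since the regions are connected, every edge loop in the nerve can be followed by a loop in $M$ through the corresponding regions.
\end{proof}

Call $f\colon M\to K$ \emph{normal} if it maps each of finitely many disjoint balls homeomorphically onto a $3$-simplex and maps the rest into $K^{(2)}$. Every decomposition has a normal nerve map whose balls surround the vertices, and on these balls the regions are the preimages of the dual cells. To construct it, use the local models on the balls and a partition of unity outside, and interpolate on collars by the homotopy in (1). We always choose normal nerve maps in this way. Counting preimages of barycenters shows that
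\[
\deg\cR:=\sum_\sigma(v_\sigma^+-v_\sigma^-)\,\sigma
\]
is the simplicial $3$-cycle representing $f_*[M]$.

\section{Stable equivalence}

\subsection{Stable classification theorem}

\begin{thm}\label{thm:main}
Two handlebody decompositions $\cH$ and $\cH'$ of $M$ become equivalent after finitely many type-$0$ and type-$1$ stabilizations if and only if they have the same nerve $K$, the same vertex numbers, and homotopic nerve maps $M\to K$.
\end{thm}

Tubes change neither the nerve nor the vertices. Together with Lemma~\ref{lem:nerve}(2), this proves necessity.

For the rest of this section, assume that the three conditions hold. All decompositions considered have nerve contained in $K$. An \emph{expansion} of $\cR$ is a decomposition obtained from it by tubes and by births with $J\cup\{i\}\in K$. Let $\sim$ be the equivalence relation generated by expansions. The proof has four steps.

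\begin{enumerate}
\item[Step 1.] We make the homotopy stationary near the vertices.
\item[Step 2.] We deduce that $\cH\sim\cH'$.
\item[Step 3.] We reorder the operations and remove the births, obtaining a common tubing.
\item[Step 4.] We turn the common tubing into a common stabilization.
\end{enumerate}

\subsection{Step 1: fixing the vertices}

\begin{lem}\label{lem:fix}
After an isotopy of $\cH'$, there are a union $B$ of disjoint balls, an open neighborhood $U$ of $B$, and a homotopy $f^t\colon M\to K$ such that:
\begin{enumerate}
\item $\cH$ and $\cH'$ agree on $U$, and are subordinate to $f^0$ and $f^1$, respectively;
\item $f^t=f^0$ on $U$ and $f^t(M\setminus B)\subset K^{(2)}$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\colon M\times I\to K$ be a homotopy between normal nerve maps, transverse to the barycenters of the $3$-simplices $\sigma$. Each $\Lambda_\sigma=\Phi^{-1}(b_\sigma)$ is a compact oriented $1$-manifold. Its boundary consists of the vertices of type $\sigma$ of $\cH$ at the bottom and of $\cH'$ at the top. Put $\Lambda=\bigcup\Lambda_\sigma$.

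\begin{claim}\label{claim:band}
By changing $\Phi$ in the interior, we can replace any two components of $\Lambda_\sigma$ by an oriented band sum, leaving the rest of $\Lambda$ unchanged.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:band}]
Take interior points $p$ and $q$ of the two components. As $\Phi$ is surjective on $\pi_1$, there is an arc $\gamma$ from $p$ to $q$, otherwise disjoint from $\Lambda$, whose image is a null-homotopic loop. Identify $(\inte\sigma,b_\sigma)$ with $(\R^3,0)$ and put
\[
\varphi(x,y,z,w)=(x^2-y^2-1,\,z,\,w).
\]
Since $\Phi$ is a submersion at $p$ and $q$, we can choose $\gamma$ and coordinates around it so that $\gamma$ is the segment $[-1,1]$ of the $x$-axis and $\Phi=\varphi$ near $p$ and $q$. Here we replace $y$ by $-y$ at one end, if necessary, so that the two end charts induce the same orientation. Deleting the barycenters does not change $\pi_1(K)$. Hence we can homotope $\Phi$, without changing $\Lambda$, until it equals $\varphi$ near $\gamma$. Finally, alter the first coordinate of $\varphi$ near $\gamma$ so that its zero set in the plane $z=w=0$ is surgered along $\gamma$.
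\end{proof}

Each $\Lambda_\sigma$ contains an arc, because $\sigma$ belongs to the nerve. We absorb all circles into arcs by Claim~\ref{claim:band}. The vertex numbers agree, so $\Lambda_\sigma$ has as many arcs with both ends at the bottom as with both ends at the top. After summing these in pairs, every component of $\Lambda$ joins the bottom to the top.

Homotopic $1$-manifolds in a $4$-manifold are isotopic. After composing $\Phi$ with a diffeomorphism of $M\times I$ fixed on the boundary, we may therefore assume that each component of $\Lambda$ is the graph of a path in $M$. Then $\Phi_t$ is a local diffeomorphism at the points of $\Lambda$ in level $t$. The local inverses define an isotopy $\Phi_t^{-1}\circ\Phi_0$ of small balls around the vertices of $\cH$. Extend it to an ambient isotopy $h_t$, and replace $\Phi_t$ by $\Phi_t\circ h_t$ and $\cH'$ by $h_1^{-1}(\cH')$. Now the homotopy is stationary, and the decompositions agree, on a neighborhood $U$ of the vertices. No other point is ever mapped to a barycenter $b_\sigma$.

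Choose in each $\sigma$ a concentric copy so small that the preimage of these copies under $\Phi$ is $B\times I$, with $B\subset U$. Let $r\colon K\to K$ fix $K^{(2)}$, expand each copy onto $\sigma$, and project the rest of $\sigma$ radially to $\partial\sigma$. Since $r$ preserves the dual cells, $f^t=r\circ\Phi_t$ has the required properties.
\end{proof}

\subsection{Step 2: from the homotopy to handle additions}

\begin{lem}\label{lem:paint}
Let $\cR$ be subordinate to $g\colon M\to K$. Let $W$ be a compact $3$-dimensional submanifold with boundary transverse to the strata, such that $g_i>0$ on $W$ and $g(W)\subset K^{(2)}$. Then painting $W$ with color $i$ gives a decomposition $\cR'$ that is subordinate to $g$ and satisfies $\cR'\sim\cR$.
\end{lem}

\begin{proof}
Subordination is clear. Triangulate $M$ with $W$ and the regions as subcomplexes. Consider the associated handle decomposition, in which the handle of a simplex is the star of its barycenter in the second barycentric subdivision. First paint with color $i$ the handles of all simplices of $R_i$; this does not change the equivalence class. Then paint the handles of the other simplices of $W$, in order of increasing dimension. In total we have painted a regular neighborhood of $R_i\cup W$, so the result is equivalent to $\cR'$.

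Each step of the second stage is a handle addition along a truncated simplex $c$, whose interior lies in some $J$-stratum with $i\notin J$. On $c$, the coordinates of $g$ indexed by $J\cup\{i\}$ are positive. Thus $J\cup\{i\}\in K^{(2)}$, and $|J|\le2$. If $\dim c\le1$, the step is an expansion. In the three remaining cases it is undone by an expansion, as follows.
\begin{itemize}
\item If $\dim c=3$, then $J=\{j\}$ and $c$ is a ball component of $R_j$. A bubble of color $j$ restores it.
\item If $\dim c=2$ and $J=\{j\}$, a $0$-tube of color $j$ along the cocore of the handle undoes the step.
\item If $\dim c=2$ and $J=\{j,k\}$, the cocore runs from $F_{ij}$ to $F_{ik}$. Add a lens of color $j$ at its end on $F_{ik}$, and then a $0$-tube of color $j$ along the cocore. This restores the disk $c\subset F_{jk}$ and undoes the step.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:zigzag}
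We have $\cH\sim\cH'$.
\end{lem}

\begin{proof}
Use the notation of Lemma~\ref{lem:fix}. Call a decomposition \emph{$t$-admissible} if it is subordinate to $f^t$ and agrees with $\cH$ near $B$.

Let $U'\subset U$ be an open neighborhood of $B$. Cover $M\setminus U'$ by the interiors of finitely many balls $W_1,\dots,W_s$ that are disjoint from $B$. Take them so small that each has a color $i$ with $f^t_i>0$ on it. By \emph{repainting} we mean painting these balls in order with their colors, after perturbing them into general position.

Repainting $\cH$ gives a $t$-admissible decomposition, since the unpainted part lies in $U$. Next, let $\cR$ and $\cR'$ be $t$-admissible, and take $U'$ so that they agree on it. Repainting both with the same balls gives identical decompositions. Hence $\cR\sim\cR'$ by Lemma~\ref{lem:paint}.

So each $t$ determines one $\sim$-class. By compactness, a $t$-admissible decomposition is $t'$-admissible for all $t'$ near $t$. The class is therefore independent of $t$. It contains $\cH$ for $t=0$ and $\cH'$ for $t=1$.
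\end{proof}

\subsection{Step 3: a common tubing}

\begin{lem}\label{lem:diamond}
Any two expansions of a decomposition $\cR$ have a common expansion. Any two tubings of $\cR$ have a common tubing.
\end{lem}

\begin{proof}
Call births and $0$-tubes \emph{small}. The cell of a small operation is a point, or an arc meeting the partition only in its ends. An isotopy within the strata moves it off the cell of any other birth or tube. Hence a small operation commutes with every birth or tube that is available on the same decomposition.

Next let $\delta$ and $\varepsilon$ be two families of disjoint arcs defining $1$-tubes, with results $\cR_\delta$ and $\cR_\varepsilon$. We may assume that $\delta$ and $\varepsilon$ meet only in transverse crossings inside sectors. At a crossing in $F_{jk}$ we build a \emph{bridge}. That is, we add a $0$-tube of color $k$ along a small arch in $R_j$ that follows $\varepsilon$ and passes over $\delta$, and we reroute $\varepsilon$ along the top of this tube. The two families are now disjoint. Let $\cS$ be the result of adding the $1$-tubes along both.

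The arches miss $\delta$. So $\cS$ is obtained from $\cR_\delta$ by $0$-tubes followed by a family of disjoint $1$-tubes. The same bridge can be built in a second way. First raise a ridge of $R_k$ under $\varepsilon$ by an isotopy. Then pierce the ridge by a $0$-tube of color $j$, which misses $\varepsilon$ and through which $\delta$ passes. So $\cS$ is also obtained from $\cR_\varepsilon$ by $0$-tubes followed by a family of disjoint $1$-tubes.

Define a \emph{round} to be a sequence of small operations followed by a family of disjoint $1$-tubes; either part may be empty. Suppose that two rounds start from the same decomposition. Commute each sequence of small operations past the other round, and then build bridges. This shows that one further round on each side gives a common result. The first assertion follows by induction on the numbers of rounds. The argument introduces no new births, so it also proves the second.
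\end{proof}

\begin{lem}\label{lem:births}
If $\cR$ is an expansion of a handlebody decomposition $\cH$ with nerve $K$, then $\cR$ and $\cH$ have a common tubing.
\end{lem}

\begin{proof}
We use induction on the number of operations. Suppose that $\cS$ is a common tubing of $\cH$ and $\cR$, and that $\cR_1$ is obtained from $\cR$ by one more operation. The regions of $\cS$ are connected and its nerve is $K$. After adding $0$-tubes, we may assume that its nonempty surfaces $F_{jk}$ are connected.

If the operation is a tube, apply Lemma~\ref{lem:diamond}. If it is a birth, commute it past the tubes leading from $\cR$ to $\cS$. We obtain a tubing $\cS_1$ of $\cR_1$ that arises from $\cS$ by one birth, say of color $i$.

For a bubble in the region of color $j$, we have $ij\in K$. So a $0$-tube joins the bubble to the old surface $F_{ij}$. For a lens on $F_{jk}$, we have $ijk\in K$. So a $1$-tube in $F_{jk}$ joins the lens to an old edge of type $ijk$. In both cases the new ball and the tube retract by an isotopy, and we recover $\cS$. Thus $\cS$ is a tubing of $\cR_1$.
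\end{proof}

By Lemmas~\ref{lem:zigzag} and~\ref{lem:diamond}, $\cH$ and $\cH'$ have a common expansion. Lemma~\ref{lem:births} gives a tubing $\cS$ of this expansion that is also a tubing of $\cH$. Then $\cS$ is an expansion of $\cH'$, so the lemma gives a common tubing of $\cS$ and $\cH'$. This is a common tubing of $\cH$ and $\cH'$.

\subsection{Step 4: from tubes to stabilizations}

Let $Q$ be a compact, connected, orientable $3$-manifold with nonempty connected boundary. Let $D\subset\partial Q$ be a disk, and put $S=\cl(\partial Q\setminus D)$. A \emph{core} of $(Q,D)$ is a handlebody $V\subset Q$ with $V\cap\partial Q=D$ whose exterior $E=\cl(Q\setminus V)$ is a handlebody. Put $\Sigma=V\cap E$.

To \emph{stabilize} $V$ is to add a neighborhood of an arc in $E$ that has its ends in $\Sigma$ and is parallel to $\partial E$. The stabilization is \emph{local} if the arc is parallel to $\Sigma$. A core is \emph{sutured} if $E$ is obtained from a collar $S\times I$ of $S=S\times\{0\}$ by attaching $1$-handles to $S\times\{1\}$. This means that $\Sigma$ is a Heegaard surface of the sutured manifold $(Q,\partial D)$. We use the following case of the Reidemeister--Singer theorem for sutured manifolds.

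\begin{thm}[{\cite[Section~2]{JTZ}; see also \cite[Theorem~3.11]{LN}}]\label{thm:RS}
Any two sutured cores of $(Q,D)$ become isotopic relative to $\partial Q$ after local stabilizations.
\end{thm}

\begin{lem}\label{lem:cores}
\begin{enumerate}
\item Cores exist, and any two become isotopic relative to $\partial Q$ after stabilizations.
\item Let $\alpha\subset Q$ be a properly embedded arc disjoint from $D$. Any core can be stabilized, and isotoped relative to $\partial Q$, so that $\alpha$ lies in $E$ and is parallel to $\partial E$.
\end{enumerate}
\end{lem}

\begin{proof}
First, every core has a sutured stabilization. Choose disjoint arcs $\delta_a$ that cut $S$ into a disk, and a collar $S\times I\subset E$ with $\partial S\times I\subset\Sigma$. The arcs $\delta_a\times\{1/2\}$ are simultaneously parallel to $\partial E$, so adding them to $V$ is a sequence of stabilizations. The new exterior consists of a collar of $S$ and a copy of the handlebody $E$, joined along a disk. Hence the new core is sutured.

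Next we construct a sutured core satisfying the conclusion of (2). Take a collar $S\times I$ that meets $\alpha$ in two vertical arcs $\{p,q\}\times I$. Let $E_0$ be the union of the collar and a $1$-handle around the rest of $\alpha$. Choose disjoint arcs $\epsilon_p,\epsilon_q\subset S$ from $p,q$ to $\partial S$. The squares $\epsilon_p\times I$ and $\epsilon_q\times I$, joined by a radial rectangle in the $1$-handle, form a disk showing that $\alpha$ is parallel to $\partial E_0$. Now drill tunnels out of $\cl(Q\setminus E_0)$, with ends away from $D$ and from this disk, until a handlebody $V^*$ remains. Then $V^*$ is a sutured core, and $\alpha$ is boundary parallel in its exterior.

Assertion (1) follows from Theorem~\ref{thm:RS}. So does (2), because local stabilizations of $V^*$ can be made away from the disk.
\end{proof}

Fix for each color $j$ a neighbor $\nu(j)$ in $K$. Let $\cR$ be a decomposition with nerve $K$ whose regions are connected and have connected boundaries. A \emph{marking} of $\cR$ is a family of disjoint disks $D_j\subset\inte F_{j\nu(j)}$. Choose a core $V_j$ of $(R_j,D_j)$ for each $j$, with exterior $E_j$, and paint it with color $\nu(j)$. The new region of color $j$ is $E_j$ with the handlebodies $V_k$, $\nu(k)=j$, attached along disks. So the result is a handlebody decomposition, which we call a \emph{completion} of the marked decomposition. It is a tubing of $\cR$, because $V_j$ is a collar of $D_j$ with $1$-handles attached.

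An arc parallel to $\partial E_j$, with ends off the marking, remains boundary parallel after the $V_k$ are attached: move the parallel arc off the disks $D_k$. Thus stabilizing a core changes the completion by a type-$0$ stabilization. By Lemma~\ref{lem:cores}(1), any two completions of one marked decomposition become equivalent after type-$0$ stabilizations.

\begin{lem}\label{lem:completion}
If $\cR$ is a tubing of $\cH$, then for some marking, some completion of $\cR$ is obtained from $\cH$ by type-$0$ and type-$1$ stabilizations.
\end{lem}

\begin{proof}
We use induction on the number of tubes. For $\cR=\cH$, take any marking and let $V_j$ be a collar of $D_j$. This completion is equivalent to $\cH$. Suppose now that $\cR$ has a completion $\cR^+$ as required, and that $\cR_1$ is obtained from $\cR$ by one tube. Isotope the arc of the tube off the marking.

A thin $1$-tube misses the cores, so it is a type-$1$ stabilization of $\cR^+$. It adds a $1$-handle to one exterior and does not change the topology of the others. Hence the result is a completion of $\cR_1$.

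Consider a $0$-tube of color $i$ along $\alpha\subset R_j$. By Lemma~\ref{lem:cores}(2), after type-$0$ stabilizations and an isotopy of $\cR^+$ we may assume that $\alpha$ is boundary parallel in $E_j$. The tube is then a type-$0$ stabilization of $\cR^+$. It removes a neighborhood of a boundary-parallel arc from $E_j$ and adds a $1$-handle to $E_i$. Both remain handlebodies, so the result is again a completion of $\cR_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cR$ be the common tubing from Step~3. After further $0$-tubes, its nonempty surfaces $F_{ij}$ are connected. Any two markings of $\cR$ are then related by an ambient isotopy preserving $\cR$. By Lemma~\ref{lem:completion}, both $\cH$ and $\cH'$ stabilize to completions of the same marked decomposition. These completions become equivalent after type-$0$ stabilizations.
\end{proof}

\section{Realization of the invariants}

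\subsection{Existence of decompositions}

The conditions found in Section~2 are the only restrictions on the invariants.

\begin{thm}\label{thm:real}
Let $K\subset\Delta^{(3)}$ be a connected subcomplex that contains every color and in which every color has a connected link. Let $f\colon M\to K$ be surjective on $\pi_1$. For each $3$-simplex $\sigma$ of $K$, let $v_\sigma^+,v_\sigma^-$ be nonnegative integers, not both zero, and suppose that $\sum(v_\sigma^+-v_\sigma^-)\sigma$ represents $f_*[M]$. Then $M$ has a handlebody decomposition with nerve $K$, with these vertex numbers, and with nerve map homotopic to $f$.
\end{thm}

\begin{proof}
Make $f$ transverse to the barycenters of the $3$-simplices. A local homotopy inserts a pair of preimages of $b_\sigma$ with opposite signs. Conversely, Hopf's argument cancels such a pair, as follows. Join the two points by an arc whose image is a null-homotopic loop. Without changing the preimages, homotope $f$ so that a ball around the arc maps into $\inte\sigma$. The map from its boundary to $\inte\sigma\setminus\{b_\sigma\}$ has degree zero, so it extends over the ball. We may thus assume that $f$ is normal, with $v_\sigma^\pm$ balls of each sign over $\sigma$. Let $B$ be the union of these balls.

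By surjectivity on $\pi_1$, there is an embedding $e\colon K^{(1)}\to M\setminus B$ such that $f\circ e$ is homotopic in $K^{(2)}$ to the inclusion. After a homotopy away from $B$, we may assume that $f\circ e$ is the inclusion.

Pull back the dual cells to $B$, and extend them as products over a thin collar of $\partial B$. Paint over the rest of $M$ with small balls, as in Lemma~\ref{lem:zigzag}. This gives a decomposition subordinate to $f$ with the prescribed vertices. Then, for each $i$ in turn, paint with color $i$ a thin neighborhood of the image under $e$ of the half-edges at $i$. The decomposition is still subordinate to $f$. Each region $R_i$ now has a component $C_i$ such that $C_i$ and $C_j$ share a sector whenever $ij\in K$.

Suppose that some region has another component. Since $M$ is connected, one such component $C$, say of color $i$, shares a sector with some $C_j$. A $0$-tube in $C_j$ joins $C$ to $C_i$. Repeating this makes all regions connected. For each triangle $ijk$ of $K$, add a lens of color $i$ on $F_{jk}$ and join it to $R_i$ by a $0$-tube in $R_j$. The nerve is now $K$. Make each nonempty $F_{ij}$ connected by $0$-tubes. Since the link of $i$ is connected, so is $\partial R_i$. By Lemma~\ref{lem:nerve}(2), any completion has the required invariants.
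\end{proof}

\begin{cor}\label{cor:type2}
Two handlebody decompositions become equivalent after stabilizations of types $0$, $1$ and $2$ if and only if they have the same vertex numbers and their nerve maps are homotopic in $\overline K$. Here $\overline K$ is the union of $\Delta^{(2)}$ and the types of the vertices.
\end{cor}

\begin{proof}
All stabilizations preserve these data, by Lemma~\ref{lem:nerve}(2). If $ij$ and $jk$ lie in the nerve, a type-$2$ stabilization adds $ijk$ to it. As the nerve is connected, such stabilizations enlarge it to $\overline K$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $n=4$, and allow all three types of stabilization. If there are vertices, then $\overline K=\Delta$ is contractible. So for each $k\ge1$ there is exactly one stable class with $2k$ vertices, and the number of vertices is never odd. If there are no vertices, then $\overline K=\partial\Delta\cong S^2$, and the stable classes correspond bijectively to $[M,S^2]$.

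For instance, pull back the four dual cells of $\partial\Delta$ by the Hopf map. This decomposes $S^3$ into four solid tori. The decomposition and its mirror image have Hopf invariants of opposite signs, so they have no common stabilization.
\end{ex}

\begin{ex}\label{ex:infinite}
For $n\ge4$, the complex $\Delta^{(2)}$ is simply connected and retracts onto a $2$-sphere. The set $[M,S^2]$ is infinite by Pontryagin's classification \cite{Pontryagin}, and hence so is $[M,\Delta^{(2)}]$. Thus $M$ has infinitely many decompositions with nerve $\Delta^{(2)}$, no two of which are related by stabilizations and destabilizations.
\end{ex}

\begin{ex}\label{ex:type0}
Type-$0$ stabilizations cannot be omitted from Theorem~\ref{thm:main}. For a decomposition with $n=4$ and no vertices, put $C=H_1\cap H_2\cap H_3$. A type-$1$ stabilization at most adds a $1$-handle to $H_1$ and changes $C$ by a band move in $H_1$. So it does not affect whether $C$ is null-homologous modulo $2$ in $H_1$.

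Pull back the dual cells of $\partial\Delta$ by a Seifert fibration of $S^3$ with a single exceptional fiber, of order $2$, lying in $H_1$. Then $C$ is a regular fiber, and it is null-homologous modulo $2$ in $H_1$. Take an arc in $\partial H_1$ with ends in $F_{12}$ that crosses $C$ once, and perform the type-$0$ stabilization along its push-off into $H_1$. The new $H_1$ has a meridian disk meeting $C$ once. Hence the two decompositions have no common type-$1$ stabilization.
\end{ex}

\section{Moves on handlebody decompositions}

\subsection{A minimal set of operations}

In this section $n\ge3$. Every sector then has nonempty frontier. Otherwise it would be the whole boundary of two handlebodies, whose union would be $M$.

For a simplicial $3$-cycle $z$ of $\Delta$, put
\[
\|z\|=\min\Bigl\{\sum_\tau|a_\tau|\ \Big|\ a_\tau\in\mathbb Z,\ \sum_\tau a_\tau\,\partial\tau=z\Bigr\},
\]
where $\tau$ runs over the $4$-faces. This is finite because $\Delta$ is acyclic.

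\begin{thm}\label{thm:moves}
Any two handlebody decompositions $\cH$ and $\cH'$ of $M$ with $n\ge3$ handlebodies become equivalent after finitely many type-$1$ stabilizations, $0$-$2$ moves and $2$-$3$ moves. The least possible total number of $2$-$3$ moves is $\|\deg\cH-\deg\cH'\|$.
\end{thm}

Write $\cH\approx\cH'$ if the two become equivalent after type-$1$ stabilizations and $0$-$2$ moves. We first prove three lemmas.

A \emph{finger} of color $i$ is an arc in the partition that misses the vertices and crosses the edges transversely. It starts on $H_i$, has interior disjoint from $H_i$, and ends on $H_i$ or inside a sector. Painting along it with color $i$ performs one $0$-$2$ move for each edge crossed, followed by a type-$1$ stabilization if it ends on $H_i$. Conversely, every $0$-$2$ move and every type-$1$ stabilization arises from a finger.

\begin{lem}\label{lem:equiv}
The relation $\approx$ is an equivalence relation.
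\end{lem}

\begin{proof}
Consider two families of disjoint fingers in one decomposition. As in Lemma~\ref{lem:diamond}, it suffices to reach a common result by painting one further family on each side. We may assume that the families meet only in transverse crossings inside sectors.

At a crossing of fingers of the same color, paint a neighborhood of their union. After either finger has been painted, the other is cut there into two fingers.

At a crossing of fingers of colors $i\ne l$, take coordinates in which the sector is the plane $z=0$ and the fingers are the $x$-axis and the $y$-axis. Use the one-sided neighborhoods
\[
\{|y|\le1,\ -1\le z\le0\}\quad\text{for color }i,\qquad
\{|x|\le1,\ 0\le z\le1\}\quad\text{for color }l.
\]
Up to equivalence, painting a one-sided neighborhood is the same as painting a two-sided one. After either box has been painted, the other arc is still a finger, now crossing two more edges. The boxes have disjoint interiors, so the final result does not depend on the order.
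\end{proof}

\begin{lem}\label{lem:type0}
If $\cH_1$ is a type-$0$ stabilization of $\cH$, then $\cH_1\approx\cH$.
\end{lem}

\begin{proof}
First, a local stabilization on $F_{ij}$ is a composite of two type-$1$ stabilizations. This is Koenig's fake Heegaard stabilization \cite{Koenig}; compare \cite[Appendix~A]{Source}. Move the stabilization near an edge, say of type $ijk$. Take a small trivial arc $\delta\subset F_{jk}$ with both ends on that edge, and add the $1$-tube of color $i$ along it. The new handle meets $H_k$ in a band. Add the $1$-tube of color $j$ along the cocore of this band. This lifts the handle off $H_k$. The result is the $0$-tube along the push-off of $\delta$ into $H_j$, which is the local stabilization.

In general, let the stabilizing arc $\alpha\subset H_j$ have color $i$ and be parallel to a generic arc $\beta\subset\partial H_j$. The closures of the components of $\beta\setminus F_{ij}$ are fingers of color $i$, both in $\cH$ and in $\cH_1$. After we paint along them, $\alpha$ is parallel to $F_{ij}$. The two resulting decompositions therefore differ by a local stabilization.
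\end{proof}

A $2$-$3$ move with color set $\tau=ijklm$ changes the degree by a cycle supported on $\partial\tau$. The coefficient of $ijkl$ in this cycle is $\pm1$, so the change is $\pm\partial\tau$. Stabilizations and $0$-$2$ moves preserve the degree.

\begin{lem}\label{lem:create}
\begin{enumerate}
\item For every $3$-face $\sigma$ of $\Delta$, some sequence of $0$-$2$ moves creates vertices of type $\sigma$ of both signs.
\item For every $4$-face $\tau$ and either sign, some sequence of $0$-$2$ moves and one $2$-$3$ move changes the degree by $\pm\partial\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The partition remains connected when its vertices are deleted. So, given an edge $e$ of type $jkl$ and a fourth color $i$, there is a finger of color $i$ that stops just after its first crossing with $e$. It creates two vertices of type $ijkl$ with opposite signs, and hence edges of every type contained in $ijkl$. Starting from any edge and exchanging colors one at a time, we obtain (1).

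For (2), let $\tau=ijklm$. Create vertices of type $ijkl$ of both signs, and let $u$ be one of them. Run a finger of color $m$ until it first crosses the edge of type $jkl$ at $u$. Now an edge joins $u$ to a vertex of type $jklm$, and the $2$-$3$ move along it removes $u$. The two choices for the sign of $u$ give the two signs of $\pm\partial\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
The effect of the operations on the degree gives the lower bound. By Lemma~\ref{lem:create}(2), we can make the degrees equal using exactly $\|\deg\cH-\deg\cH'\|$ moves of type $2$-$3$ and some $0$-$2$ moves. It remains to show that $\deg\cH=\deg\cH'$ implies $\cH\approx\cH'$.

If $n=3$, both nerves are the triangle $\Delta$ and there are no vertices. So the hypotheses of Theorem~\ref{thm:main} hold.

If $n\ge4$, use Lemma~\ref{lem:create}(1) to make both nerves equal to $\Delta^{(3)}$. A $0$-$2$ move across a corner of a sector at a vertex of type $\sigma$ increases $v^+_\sigma$ and $v^-_\sigma$ by one and changes no other vertex number. The differences $v^+_\sigma-v^-_\sigma$ agree for the two decompositions, so such moves make all vertex numbers agree. Since $\Delta^{(3)}$ is $2$-connected, obstruction theory shows that a map $f\colon M\to\Delta^{(3)}$ is determined up to homotopy by $f_*[M]$. So the hypotheses of Theorem~\ref{thm:main} hold again.

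In both cases the two decompositions become equivalent after type-$0$ and type-$1$ stabilizations. Lemmas~\ref{lem:equiv} and~\ref{lem:type0} give $\cH\approx\cH'$.
\end{proof}

\begin{rem}
For $n=3$ the theorem uses only type-$1$ stabilizations, as Koenig's does. For $n=4$ it uses only type-$1$ stabilizations and $0$-$2$ moves. For every $M$ and $n$, each operation used is indispensable, even if the inverses of the others are allowed.
\begin{itemize}
\item The moves preserve the genera, so stabilizations are needed.
\item For $n\ge4$, the decompositions of Example~\ref{ex:infinite} have no vertices and gain none by stabilization. They admit no $2$-$3$ move or inverse $2$-$3$ move, so $0$-$2$ moves are needed.
\item For $n\ge5$, the degree takes infinitely many values by Lemma~\ref{lem:create}(2), so $2$-$3$ moves are needed.
\end{itemize}
\end{rem}

\subsection{Polycontinuous patterns}

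In \cite[Section~5]{Source}, a simple $n$-colored framed net-like pattern of type $(g_1,\dots,g_n)$ is identified with the lift to $\R^3$ of a handlebody decomposition of $T^3$ in which no $\pi_1(H_i)\to\pi_1(T^3)$ is trivial. The operations of Definition~\ref{dfn:ops} preserve this condition and lift to periodic operations. Hence, for $n\ge3$, Theorem~\ref{thm:moves} removes type-$0$ stabilizations and $2$-$0$ moves from the stabilization theorem for patterns \cite[Corollary~6.3]{Source}. For a fixed period lattice, Theorem~\ref{thm:main} and Corollary~\ref{cor:type2} decide when periodic stabilizations and periodic isotopies alone relate two patterns. For four colors and no vertices, with all three types allowed, the complete invariant is the class of the nerve map in $[T^3,S^2]$.

\end{document}
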